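\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\title[A short proof of the Reid--Fukuda type theorem]
{A short proof of the basepoint-free theorem of Reid--Fukuda type
for quasi-log schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Nlc}{\operatorname{Nlc}}
\newcommand{\cO}{\mathcal O}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove a non-vanishing theorem along a base locus for simple normal
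crossing pairs. The basepoint-free theorem of Reid--Fukuda type for
quasi-log schemes follows from it directly, for every proper morphism.
No earlier basepoint-free theorem and no canonical bundle formula is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Consider a projective klt pair $(X,B)$ and a nef Cartier divisor $L$ such
that $qL-(K_X+B)$ is nef and big for some $q>0$. Take a log resolution
$f:Y\to X$, write $K_Y+B_Y=f^*(K_X+B)$, and set $G=\lceil -B_Y\rceil$.
The classical proof that $|mL|$ is free for large $m$ starts from two facts:
$$
f_*\cO_Y(G)=\cO_X
\qquad\text{and}\qquad
H^0(Y,\cO_Y(G+mf^*L))\ne 0 .
$$
The first is the prototype of the main axiom of quasi-log schemes. The second
is Shokurov's non-vanishing theorem, whose proof does not use the first.
Suppose that we could sharpen the second fact: whenever the stable base locus
of $L$ is nonempty, some section does not vanish identically over it.
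By the first fact, that locus would then have to be empty. We show that the
sharper statement is true, even for a simple normal crossing variety $Y$ and
an arbitrary proper morphism $f$, and that it can be proved directly by an
induction like Shokurov's. The sheaf $f_*\cO_Y(G)$ may be arbitrary during
this induction, so no quasi-log structure ever has to be constructed.

This gives a short proof of the following theorem, which is our main result.

\begin{thm}[Basepoint-free theorem of Reid--Fukuda type]\label{main}
Let $\pi:X\to S$ be a proper morphism from a quasi-log scheme $[X,\omega]$
to a scheme $S$. Suppose that a $\pi$-nef Cartier divisor $L$ on $X$
satisfies the following two conditions.
\begin{itemize}
\item[(i)] For some real number $q>0$, $qL-\omega$ is nef and log big over
$S$ with respect to $[X,\omega]$.
\item[(ii)] $\cO_{X_{-\infty}}(mL)$ is $\pi$-generated for all $m\gg0$.
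\end{itemize}
Then $\cO_X(mL)$ is $\pi$-generated for all $m\gg0$.
\end{thm}

Statements of this kind go back to Reid's commentary in
\cite[10.4]{shokurov-flips}; see \cite{fukuda} and \cite{fujino-dlt} for dlt
pairs. Ambro announced Theorem \ref{main} in \cite[Theorem 7.2]{ambro}.
Fujino proved it for projective $\pi$, first when $X_{-\infty}=\emptyset$
\cite[Theorem 4.1]{fujino-book} and then in general
\cite[Theorem 1.1]{fujino-rf}. He later settled the proper case by a different
method \cite[Theorem 1.1]{fujino-qlog}. Thus the statement is known, and our
contribution is the proof.

\begin{rem}[Comparison with the earlier proofs]\label{compare}
The proof in \cite{fujino-rf} invokes the basepoint-free theorem for quasi-log
schemes with $qL-\omega$ ample \cite[Theorem 5.1]{ambro}, and then runs the
X-method once more. It also needs the normality of minimal qlc strata, three
operations on quasi-log structures, a bound for the number of Cartier divisors
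through a point of a qlc pair, and Kodaira's lemma on non-normal varieties.
The proof in \cite{fujino-qlog} normalizes the quasi-log scheme and applies a
canonical bundle formula that depends on variations of mixed Hodge structure.
It then uses Shokurov's non-vanishing theorem and the X-method.

We quote none of these results. Our only deep input besides resolution of
singularities is the torsion-free and vanishing theorem for simple normal
crossing pairs (Theorem \ref{vanishing}), on which both earlier proofs also
depend. We use in addition Chow's lemma, and Kodaira's lemma and Riemann--Roch
on smooth varieties. The argument consists of one lemma on log resolutions and
one induction. It treats the ample, projective and proper cases at once.
\end{rem}

\begin{rem}[Origin of the ideas]\label{credit}
The individual techniques are well established. Step \ref{st1} in Section
\ref{sec4}, and the removal of the components over $X_{-\infty}$ in the proof
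of Theorem \ref{main}, follow Ambro's proof of adjunction and vanishing
(see \cite[Theorems 4.4 and 7.3]{ambro} and \cite[Theorem 3.8]{fujino-rf}).
Lemma \ref{resolution} is a variant of \cite[Proposition 4.1]{fujino-pull}.
Steps \ref{st3}--\ref{st5} are modeled on Shokurov's proof of non-vanishing
(see \cite{shokurov-nv} and \cite[Section 3.5]{km}), which Fujino adapted to
minimal lc centers in \cite{fujino-nv}. Treating the condition on direct
images as a separate saturation hypothesis is an idea of Shokurov that was
developed in \cite{fujino-saturation}. The final use of two primes is part of
the usual X-method. What appears to be new is the inductive statement,
Proposition \ref{key}, and the observation that it is all one needs.
\end{rem}

For pairs, Theorem \ref{main} reads as follows
(cf.~\cite[Theorems 1.5 and 1.7]{fujino-rf} and
\cite[Corollary 1.2]{fujino-qlog}).

\begin{thm}[The case of pairs]\label{pairs}
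Let $X$ be a normal variety, $B$ an effective $\mathbb R$-divisor with $K_X+B$
$\mathbb R$-Cartier, $\pi:X\to S$ a proper morphism, and $L$ a $\pi$-nef
Cartier divisor. Suppose that, for some $q>0$, the divisor $qL-(K_X+B)$ is
$\pi$-nef, and is $\pi$-big on $X$ and on every lc center of $(X,B)$.
If $\cO_{\Nlc(X,B)}(mL)$ is $\pi$-generated for all $m\gg0$, for instance if
$(X,B)$ is log canonical, then so is $\cO_X(mL)$.
\end{thm}

Here $\Nlc(X,B)$ is the non-lc locus. Its scheme structure is recalled at the
end of the paper.

\begin{notation}
A property holds \emph{for all $m\gg0$} if it holds for all but finitely many
positive integers $m$.
\end{notation}

Section \ref{sec2} contains the definitions and the results that we quote.
In Section \ref{sec3} we introduce models, which are quasi-log resolutions
with the main axiom left out. In Section \ref{sec4} we prove the non-vanishing
statement and deduce the two theorems above.

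All schemes are separated and of finite type over $\mathbb C$. Line bundles
are written additively, and Cartier divisors are pulled back as line bundles
when necessary. Our terminology for singularities of pairs is that of
\cite{km}, except that we say \emph{sub lc} when negative coefficients are
allowed.

\section{Preliminaries}\label{sec2}

We fix notation and state the results used later.

\begin{say}[$\mathbb R$-divisors]
For an $\mathbb R$-divisor $D$, we denote by $D^{<1}$, $D^{=1}$ and $D^{>1}$
the parts of $D$ whose coefficients are $<1$, $=1$ and $>1$. Rounding is done
coefficient by coefficient, and $\{D\}=D-\lfloor D\rfloor$. A \emph{boundary}
has all coefficients in $[0,1]$. We call several divisors on a smooth variety
\emph{jointly snc} if the union of their supports is a simple normal crossing
divisor.
\end{say}

\begin{say}[Simple normal crossing pairs]\label{snc}
Let $\Theta$ be a boundary with simple normal crossing support on a smooth
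variety $M$. The lc centers of $(M,\Theta)$ are the irreducible components of
the intersections of one or more components of $\lfloor\Theta\rfloor$.
The following is clear in local coordinates.
\begin{itemize}
\item[$(*)$] If a prime divisor is jointly snc with $\Theta$ and contains an
lc center of $(M,\Theta)$, then it is one of the components of
$\lfloor\Theta\rfloor$ that cut out this center.
\end{itemize}
Suppose that $\Theta=Y+\Delta$, with $Y$ reduced and $\Delta\ge0$. Then
$(Y,\Delta|_Y)$ is called a \emph{globally embedded simple normal crossing
pair}. Its \emph{strata} are the lc centers of $(M,\Theta)$ contained in $Y$.
The pair $(M,\Theta)$ is itself of this form, by the embedding
$M\times\{0\}\subset M\times\mathbb A^1$. Its strata are its lc centers and
the components of $M$.
\end{say}

\begin{say}[Quasi-log schemes]\label{qlog}
We use the definition in \cite[Definition 3.3]{fujino-rf}. Let $X$ be a scheme
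with an $\mathbb R$-line bundle $\omega$ and a closed subscheme
$X_{-\infty}\subsetneq X$. A \emph{quasi-log structure} on $[X,\omega]$ is
given by a reduced divisor $Y$ and an $\mathbb R$-divisor $B$ on a smooth
variety $M$, jointly snc and without common components, together with a proper
morphism $f:Y\to X$. They are required to satisfy:
\begin{itemize}
\item[(1)] $K_Y+B|_Y\sim_{\mathbb R}f^*\omega$;
\item[(2)] pull-back of functions induces an isomorphism
$$
\mathcal I_{X_{-\infty}}\xrightarrow{\ \sim\ }
f_*\cO_Y(\lceil-(B^{<1})\rceil-\lfloor B^{>1}\rfloor).
$$
\end{itemize}
The \emph{qlc strata} are those images of strata of $(Y,B^{=1}|_Y)$ that are
not contained in $X_{-\infty}$. Given a proper morphism $\pi:X\to S$, an
$\mathbb R$-line bundle is \emph{nef and log big over $S$} with respect to
$[X,\omega]$ if it is $\pi$-nef and its restriction to each qlc stratum is
$\pi$-big.
\end{say}

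\begin{say}[The lemmas of Chow and Kodaira]\label{chow}
Let $X$ be an integral scheme, proper over an affine scheme $S$. There is a
closed subscheme $Z\subsetneq X$ whose blow-up is smooth, and projective over
$S$. This combines Chow's lemma in its blow-up form, Hironaka's theorem
\cite{hironaka}, and the fact that a composite of blow-ups is a blow-up
(see \cite[Premi\`ere partie, 5.7 and 5.1]{rg} for the first and the last).

Relative bigness is preserved by birational pull-back and by adding a
relatively nef divisor. If $X$ is smooth, and projective over $S$, Kodaira's
lemma says that a relatively big $\mathbb R$-divisor is $\mathbb R$-linearly
equivalent to the sum of a relatively ample $\mathbb Q$-divisor and an
effective $\mathbb R$-divisor.
\end{say}

The next theorem, due to Ambro and Fujino, generalizes Koll\'ar's
torsion-free and vanishing theorem. See
\cite[Theorem 1.1]{fujino-vanishing} for (i) and
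\cite[Theorem 5.7.3]{fujino-foundations} for (ii); see also
\cite[Theorems 2.39 and 2.47]{fujino-book}.

\begin{thm}\label{vanishing}
Let $(Y,\Delta_Y)$ be a globally embedded simple normal crossing pair with
$\Delta_Y$ a boundary, and let $f:Y\to X$ be a proper morphism. Let $N$ be a
Cartier divisor on $Y$ and $H$ an $\mathbb R$-line bundle on $X$ with
$N-(K_Y+\Delta_Y)\sim_{\mathbb R}f^*H$.
\begin{itemize}
\item[(i)] For $j\ge0$, each associated point of $R^jf_*\cO_Y(N)$ is the
generic point of the image of a stratum.
\item[(ii)] Let $\pi:X\to S$ be proper. If $H$ is $\pi$-nef, and $\pi$-big on
the image of every stratum, then $R^i\pi_*(f_*\cO_Y(N))=0$ for $i>0$.
\end{itemize}
\end{thm}

\section{On models}\label{sec3}

In this section $X$ is any scheme and $\omega$ is an $\mathbb R$-line bundle
on $X$. We keep condition (1) of \ref{qlog} and drop condition (2).

\begin{defn}[Models]\label{model}
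A \emph{model} $(Y,\Delta,G)$ of $[X,\omega]$ consists of jointly snc divisors
$Y$, $\Delta$, $G$ on a smooth variety $M$ and a proper morphism $f:Y\to X$
such that:
\begin{itemize}
\item[(a)] $Y$ is reduced, $\Delta$ is an effective $\mathbb R$-divisor, and
$Y+\Delta$ is a boundary;
\item[(b)] $G$ has integer coefficients and has no component in common with
$\lfloor Y+\Delta\rfloor$;
\item[(c)] $(K_M+Y+\Delta-G)|_Y\sim_{\mathbb R}f^*\omega$.
\end{itemize}
Its \emph{strata} are the strata of $(Y,\Delta|_Y)$. Their images in $X$ are
its \emph{centers}.
\end{defn}

By (c), for any line bundle $L$ on $X$ and any integer $m$, Theorem
\ref{vanishing} applies with $N=G|_Y+mf^*L$ and $H=mL-\omega$.

\begin{rem}\label{submodel}
Divide the components of $Y$ into three possibly empty groups, $Y=T+U+V$.
Then $(T,\Delta+U,G-V)$, with the morphism $f|_T$, is again a model. By $(*)$,
its strata are the strata of $(Y,\Delta,G)$ that are contained in $T$ and not
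in $V$.
\end{rem}

The following lemma supplies every birational modification of $Y$ that we
need.

\begin{lem}\label{resolution}
Let $(Y,\Delta,G)$ be a model and let $Z_1,\dots,Z_r$ be closed subschemes of
$X$. There are a projective birational morphism $\sigma:M'\to M$ and a model
$(Y',\Delta',G')$ on $M'$, with $\sigma(Y')=Y$ and $f'=f\circ\sigma|_{Y'}$,
that have the following properties.
\begin{itemize}
\item[(i)] The two models have the same centers, $Y'$ contains the strict
transform of $Y$, $G'\ge\sigma^*G$, and
$$
K_{M'}+Y'+\Delta'-G'=\sigma^*(K_M+Y+\Delta-G).
$$
\item[(ii)] Pull-back gives an isomorphism
$\cO_Y(G)\simeq\sigma_*\cO_{Y'}(G')$.
\item[(iii)] Each stratum mapped into $Z_i$ by $f'$ lies in a component of
$Y'$ that is mapped into $Z_i$.
\item[(iv)] If no $Z_i$ contains a center, then $f'^{-1}(Z_i)=F_i|_{Y'}$ as
schemes. Here $F_1,\dots,F_r$ are effective divisors on $M'$, jointly snc with
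$Y',\Delta',G'$, that have no component in common with
$\lfloor Y'+\Delta'\rfloor$.
\end{itemize}
\end{lem}

\begin{proof}
View each $f^{-1}(Z_i)\subset Y$ as a closed subscheme of $M$. Choose a log
resolution $\sigma$ on which its scheme-theoretic inverse image is a divisor
$F_i$, and such that the exceptional divisors and the pull-backs of all
components of $Y$, $\Delta$, $G$ are jointly snc. Note that
$\sigma(F_i)\subset Y$. Write
$$
K_{M'}+\Gamma=\sigma^*(K_M+Y+\Delta),\qquad R=\lceil-(\Gamma^{<1})\rceil .
$$
Since $(M,Y+\Delta)$ is lc, $R$ is effective and exceptional, and $\Gamma+R$
is a boundary with round-down $\Gamma^{=1}$. The lc centers of $(M,Y+\Delta)$
are exactly the images of those of $(M',\Gamma+R)$. Let $Y'$ be the sum of the
components of $\Gamma^{=1}$ that are mapped into $Y$, and set
$$
\Delta'=\Gamma+R-Y',\qquad G'=\sigma^*G+R .
$$
By $(*)$, $\Supp G$ contains no lc center of $(M,Y+\Delta)$, so $G'$ and
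$\Gamma^{=1}$ have no common component. Thus $(Y',\Delta',G')$ is a model.
Applying $(*)$ to the components of $\sigma^*Y$, we see that an lc center of
$(M',\Gamma+R)$ mapped into $Y$ lies in $Y'$. This proves (i).

For the same reason, no stratum of $(M',\Delta')$ is mapped into $Y$. We have
$$
R-Y'-(K_{M'}+\Delta')=-\sigma^*(K_M+Y+\Delta),
$$
so Theorem \ref{vanishing} (i) shows that $R^1\sigma_*\cO_{M'}(R-Y')$ has no
nonzero subsheaf supported in $Y$. Hence
$\cO_M=\sigma_*\cO_{M'}(R)\to\sigma_*\cO_{Y'}(R)$ is surjective. Its kernel is
the ideal of $Y$, because $Y'$ is reduced and maps onto $Y$. So
$\sigma_*\cO_{Y'}(R)=\cO_Y$, and the projection formula gives (ii).

By construction, $f'^{-1}(Z_i)=F_i\cap Y'$ as schemes. A common component of
$F_i$ and $\Gamma^{=1}$ is mapped into $Y$, so it is a component of $Y'$, and
$f'$ maps it into $Z_i$. This gives (iv). A stratum mapped into $Z_i$ lies in
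a component of $F_i$, which is a component of $\Gamma^{=1}$ by $(*)$. This
gives (iii).
\end{proof}

\section{Proof of the main theorem}\label{sec4}

Let $(Y,\Delta,G)$ be a model and $L$ a line bundle on $X$. We always regard a
section of $\cO_Y(G+mf^*L)$ as a rational section of $\cO_Y(mf^*L)$. We say
that it \emph{vanishes over} a subset $\Sigma\subset X$ if this rational
section is regular, with value zero, at every point of $f^{-1}(\Sigma)$. This
condition does not involve $G$.

\begin{prop}[Non-vanishing along a base locus]\label{key}
Let $\pi:X\to S$ be a proper morphism to an affine scheme and $L$ a $\pi$-nef
line bundle on $X$. Let $\Sigma\subset X$ be the common zero set of a family
of global sections of positive multiples of $L$. Let $(Y,\Delta,G)$ be a model
of $[X,\omega]$ such that:
\begin{itemize}
\item[(A)] for some real number $q$, $qL-\omega$ is $\pi$-nef, and $\pi$-big
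on every center;
\item[(B)] $f^{-1}(\Sigma)$ is nonempty and meets no component of $G$ with
negative coefficient.
\end{itemize}
Then, for all $m\gg0$, some global section of $\cO_Y(G+mf^*L)$ does not vanish
over $\Sigma$.
\end{prop}

\begin{proof}
By (B), some center meets $\Sigma$. We use induction on the least dimension
$n$ of such a center.

We may at any time replace the model by one given by Lemma \ref{resolution}.
Indeed, (A), (B) and $n$ are preserved by part (i) of the lemma. By part (ii),
every section on the new model is the pull-back of a section on the old one,
and the pull-back of a section that vanishes over $\Sigma$ again vanishes over
$\Sigma$.

\begin{step}[Restriction to a center]\label{st1}
We reduce to the case where $X$ is integral of dimension $n$ and is the only
center.

Let $C$ be a center of dimension $n$ that meets $\Sigma$, and let $W$ be the
union of the centers strictly contained in $C$. Then $W\cap\Sigma=\emptyset$
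by the choice of $n$. Apply Lemma \ref{resolution} to $C$ and $W$, and write
$Y=T+U+V$, where $T$ consists of the components mapped onto $C$ and $V$ of
those mapped into $W$. By Lemma \ref{resolution} (iii), the strata mapped into
$C$ lie in $T+V$, and those mapped into $W$ lie in $V$. In particular $T\ne0$.
By Remark \ref{submodel},
\begin{itemize}
\item the model $(T,\Delta+U,G-V)$ has $C$ as its only center;
\item the model $(U,\Delta,G-V-T)$ satisfies (A) and has no center contained
in $C$.
\end{itemize}
Put $N_m=(G-V)|_{T+U}+mf^*L$, and consider the exact sequence
$$
0\to\cO_U(N_m-T)\to\cO_{T+U}(N_m)\to\cO_T(N_m)\to0 .
$$
We apply Theorem \ref{vanishing} to the second model. The sheaf
$f_*\cO_T(N_m)$ is supported in $C$, so its connecting map to
$R^1f_*\cO_U(N_m-T)$ is zero by (i). For $m\ge q$ we have
$H^1(X,f_*\cO_U(N_m-T))=0$ by (ii).

Hence, for $m\ge q$, every global section $t$ of $\cO_T(N_m)$ lifts to
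$\cO_{T+U}(N_m)$. Extending by zero on $V$, we obtain a section $s$ of
$\cO_Y(G+mf^*L)$ with $s|_T=t$ as rational sections. If $s$ vanishes over
$\Sigma$, so does $t$. It is therefore enough to treat $(T,\Delta+U,G-V)$ as a
model of $[C,\omega|_C]$, with $L|_C$ and $\Sigma\cap C$. It satisfies (A).
It satisfies (B) because $f(T)=C$ meets $\Sigma$ and $f(V)\subset W$ does not.
\end{step}

\begin{step}[Resolution of the center]\label{st2}
We reduce further to the case where $X$ is smooth, and projective over $S$.

Take $Z\subsetneq X$ as in \ref{chow}, and let $\mu:\widetilde X\to X$ be its
blow-up. By Lemma \ref{resolution} (iv), we may assume that $f^{-1}(Z)$ is a
Cartier divisor. Then $f$ factors through $\widetilde X$. Every stratum maps
onto $X$, hence onto $\widetilde X$. Replace $X$, $\omega$, $L$, $\Sigma$ by
$\widetilde X$, $\mu^*\omega$, $\mu^*L$, $\mu^{-1}(\Sigma)$. The hypotheses
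still hold, and the conclusion is unchanged.
\end{step}

\begin{step}[The numerically trivial case]\label{st3}
Suppose that $\pi(X)$ is a point and $L\equiv0$. This includes the case $n=0$.

A section of a numerically trivial line bundle on $X$ that has a zero is
identically zero. Thus $\Sigma=X$, and $G|_Y$ is effective by (B). Put
$\mathcal F=f_*\cO_Y(G)$. For every integer $m$, including $m=0$, the divisor
$mL-\omega\equiv qL-\omega$ is nef and big. Theorem \ref{vanishing} (ii) and
Riemann--Roch give
$$
h^0(X,\mathcal F(mL))=\chi(X,\mathcal F(mL))
=\chi(X,\mathcal F)=h^0(X,\mathcal F)>0 .
$$
Since $Y$ is reduced, a nonzero section does not vanish over $\Sigma=X$. This
proves the proposition in the present case.
\end{step}

\begin{step}[A singular divisor]\label{st4}
From now on we exclude the case of Step \ref{st3}. By Kodaira's lemma, write
$qL-\omega\sim_{\mathbb R}2A+E$, where $A$ is a $\pi$-ample
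$\mathbb Q$-divisor and $E\ge0$. Fix a closed point $y\in f^{-1}(\Sigma)$ and
put $x=f(y)$.

If the integer $a\ge0$ is allowed to vary, there are effective
$\mathbb Q$-divisors $D_0\sim_{\mathbb Q}A+aL$ with arbitrarily large
multiplicity at $x$. To see this, suppose first that $\dim\pi(X)>0$. Choose a
regular function $h$ on $S$ that vanishes at $\pi(x)$ but not on all of
$\pi(X)$. Then add a large multiple of $\operatorname{div}(\pi^*h)$ to any
effective $\mathbb Q$-divisor that is $\mathbb Q$-linearly equivalent to $A$.
Suppose next that $\pi(X)$ is a point. Then $L$ is nef and $L\not\equiv0$, so
$L\cdot A^{n-1}>0$. Given a positive integer $e$, we therefore have
$(A+aL)^n>e^n$ for large $a$. For large and divisible $k$, the space of
sections of $k(A+aL)$ has dimension $(A+aL)^nk^n/n!+O(k^{n-1})$. Vanishing to
order $ke$ at $x$ imposes only $e^nk^n/n!+O(k^{n-1})$ conditions, so we can
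achieve $\mult_xD_0\ge e$.

Let $Y_0$ be a component of $Y$ through $y$. It is smooth and maps onto $X$.
Put
$$
D=D_0+E,\qquad \Xi=(Y-Y_0+\Delta-G)|_{Y_0}+(f|_{Y_0})^*D .
$$
Since $\mult_y(f|_{Y_0})^*D\ge\mult_xD_0$, we can choose $a$ and $D_0$ so that
$\mult_y\Xi>\dim Y_0$. Then $(Y_0,\Xi)$ is not sub lc at $y$.

Now apply Lemma \ref{resolution} to the components of $D$, none of which
contains a center. By part (iv), on the new model we have $f^*D=F|_Y$. Here
$F$ is an effective $\mathbb R$-divisor on $M$, jointly snc with $Y,\Delta,G$,
that has no component in common with $\lfloor Y+\Delta\rfloor$. By part (i)
and adjunction, the pair defined by the same formula on the strict transform
of $Y_0$ is the crepant pull-back of $(Y_0,\Xi)$. So it is not sub lc at some
point over $y$. Its divisor has simple normal crossing support, and therefore
\begin{equation}\label{nonlc}
\text{some component of $(\Delta-G+F)^{>1}$ meets $f^{-1}(\Sigma)$.}
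\end{equation}
\end{step}

\begin{step}[A smaller center]\label{st5}
Consider the prime divisors on $M$ that meet $f^{-1}(\Sigma)$. By (B), their
coefficients in $\Delta-G$ are at most $1$, and are less than $1$ for those
that are components of $F$. Let $c$ be the largest real number such that all
their coefficients in
$$
B_1=\Delta-G+cF
$$
are at most $1$. Then $c>0$, and $c<1$ by \eqref{nonlc}. Let $P$ be the sum of
the components of $B_1^{=1}$ that meet $f^{-1}(\Sigma)$, and set
$$
\Delta_1=P+\{B_1\},\qquad G_1=P-\lfloor B_1\rfloor,\qquad
\omega_1=\omega+cD .
$$
We have $\Delta_1-G_1=B_1$, and $G_1$ has coefficient zero along
$\lfloor Y+\Delta_1\rfloor=Y+P$. So $(Y,\Delta_1,G_1)$ is a model of
$[X,\omega_1]$. It satisfies (B) by the choice of $c$ and $P$. It satisfies
(A) because
$$
(q+ca)L-\omega_1\sim_{\mathbb R}(1-c)(qL-\omega)+cA
$$
is $\pi$-ample.

By the maximality of $c$, the divisors $P$ and $F$ have a common component
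$Q$. An irreducible component of $Q\cap Y$ that meets $f^{-1}(\Sigma)$ is a
stratum of the new model. Its image meets $\Sigma$ and lies in $\Supp D$, so
it has dimension less than $n$. By induction, for all $m\gg0$ some global
section of $\cO_Y(G_1+mf^*L)$ does not vanish over $\Sigma$.

Finally, $G_1\le G$. Along the components of $P$ this follows from (B), and
along all other prime divisors it follows from $B_1\ge-G$. Hence the same
rational section is a global section of $\cO_Y(G+mf^*L)$.
\end{step}
This completes the induction.
\end{proof}

Condition (2) of \ref{qlog} enters only now.

\begin{proof}[Proof of Theorem \ref{main}]
Since $S$ has a finite affine open cover, we may assume that $S$ is affine.
With the notation of \ref{qlog}, put
$$
\Delta=B^{=1}+\{B\},\qquad G=\lceil-(B^{<1})\rceil-\lfloor B^{>1}\rfloor .
$$
Then $\Delta-G=B$, so $(Y,\Delta,G)$ is a model of $[X,\omega]$. Pull-back of
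functions gives
\begin{equation}\label{ideal}
\mathcal I_{X_{-\infty}}\simeq f_*\cO_Y(G).
\end{equation}
Apply Lemma \ref{resolution} to $X_{-\infty}$; this preserves \eqref{ideal}.
Let $V$ be the sum of the components of $Y$ mapped into $X_{-\infty}$. Local
sections of $\mathcal I_{X_{-\infty}}$ pull back to zero on $V$, so
$f_*\cO_{Y-V}(G-V)=f_*\cO_Y(G)$. Thus \eqref{ideal} is also preserved when we
replace the model by $(Y-V,\Delta,G-V)$. After this replacement every center
is a qlc stratum, by Lemma \ref{resolution} (iii) and Remark \ref{submodel}.
So (A) holds, and Theorem \ref{vanishing} (ii) gives
$$
H^1(X,\mathcal I_{X_{-\infty}}\otimes\cO_X(mL))=0\qquad\text{for } m\ge q .
$$
Sections of $\cO_{X_{-\infty}}(mL)$ therefore lift to $X$. By hypothesis (ii),
the base locus $\Bs|mL|$ is disjoint from $X_{-\infty}$ for all $m\gg0$.

Fix a prime $p$. The closed sets $\Bs|p^lL|$ decrease with $l$, so they are
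equal to one closed set $\Sigma\subset X\setminus X_{-\infty}$ for all large
$l$. Suppose that $\Sigma\ne\emptyset$. By \eqref{ideal}, the function $1$
generates $f_*\cO_Y(G)\simeq\cO_X$ on $X\setminus X_{-\infty}$. Hence, over
this open set, $f$ is surjective and $G|_Y$ is effective. As $G$ and $Y$ are
jointly snc, this gives (B). By Proposition \ref{key}, for large $l$ some
section of $\cO_Y(G+p^lf^*L)$ does not vanish over $\Sigma$. On the other
hand, by \eqref{ideal} and the projection formula, it is the pull-back of a
section of $\cO_X(p^lL)$, and every such section vanishes on $\Sigma$. This
contradiction shows that $\Sigma=\emptyset$.

Taking $p=2$ and $p=3$, we find $l$ such that $\cO_X(2^lL)$ and $\cO_X(3^lL)$
are globally generated. Every sufficiently large integer $m$ has the form
$2^lu+3^lv$ with integers $u,v\ge0$. Hence $\cO_X(mL)$ is globally generated
for all $m\gg0$.
\end{proof}

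It remains to treat pairs.

\begin{proof}[Proof of Theorem \ref{pairs}]
Take a log resolution $f:Y\to X$ and write $K_Y+B_Y=f^*(K_X+B)$. By
definition, $\Nlc(X,B)$ is the closed subscheme with ideal sheaf
$f_*\cO_Y(\lceil-(B_Y^{<1})\rceil-\lfloor B_Y^{>1}\rfloor)$. The divisors
$Y\times\{0\}$ and $B_Y\times\mathbb A^1$ on $Y\times\mathbb A^1$ thus define
a quasi-log structure on $[X,K_X+B]$ with $X_{-\infty}=\Nlc(X,B)$. Its qlc
strata are the components of $X$ and the lc centers of $(X,B)$, so Theorem
\ref{main} applies.
\end{proof}

\begin{thebibliography}{KM}

\bibitem[A]{ambro}
F.~Ambro, Quasi-log varieties,
Proc. Steklov Inst. Math. \textbf{240} (2003), 214--233.

\bibitem[F1]{fujino-dlt}
O.~Fujino, Base point free theorem of Reid--Fukuda type,
J. Math. Sci. Univ. Tokyo \textbf{7} (2000), 1--5.

\bibitem[F2]{fujino-book}
O.~Fujino, Introduction to the log minimal model program for log canonical
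pairs, arXiv:0907.1506.

\bibitem[F3]{fujino-nv}
O.~Fujino, Non-vanishing theorem for log canonical pairs,
J. Algebraic Geom. \textbf{20} (2011), 771--783.

\bibitem[F4]{fujino-saturation}
O.~Fujino, Basepoint-free theorems: saturation, b-divisors, and canonical
bundle formula, Algebra Number Theory \textbf{6} (2012), 797--823.

\bibitem[F5]{fujino-rf}
O.~Fujino, Basepoint-free theorem of Reid--Fukuda type for quasi-log schemes,
Publ. Res. Inst. Math. Sci. \textbf{52} (2016), 63--81; arXiv:1401.4332.

\bibitem[F6]{fujino-vanishing}
O.~Fujino, Vanishing theorems, in \emph{Minimal models and extremal rays
(Kyoto, 2011)}, Adv. Stud. Pure Math. \textbf{70}, Math. Soc. Japan, 2016;
arXiv:1202.4200.

\bibitem[F7]{fujino-pull}
O.~Fujino, Pull-back of quasi-log structures,
Publ. Res. Inst. Math. Sci. \textbf{53} (2017), 241--259.

\bibitem[F8]{fujino-foundations}
O.~Fujino, \emph{Foundations of the minimal model program},
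MSJ Memoirs \textbf{35}, Math. Soc. Japan, 2017.

\bibitem[F9]{fujino-qlog}
O.~Fujino, On quasi-log schemes,
J. Math. Soc. Japan \textbf{75} (2023), 829--856; arXiv:2107.04757.

\bibitem[Fk]{fukuda}
S.~Fukuda, A base point free theorem of Reid type, II, arXiv:math/9801113.

\bibitem[H]{hironaka}
H.~Hironaka, Resolution of singularities of an algebraic variety over a field
of characteristic zero, I, II, Ann. of Math. (2) \textbf{79} (1964), 109--326.

\bibitem[KM]{km}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[RG]{rg}
M.~Raynaud and L.~Gruson, Crit\`eres de platitude et de projectivit\'e,
Invent. Math. \textbf{13} (1971), 1--89.

\bibitem[S1]{shokurov-nv}
V.~V.~Shokurov, A nonvanishing theorem,
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{49} (1985), 635--651.

\bibitem[S2]{shokurov-flips}
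V.~V.~Shokurov, 3-fold log flips,
Russian Acad. Sci. Izv. Math. \textbf{40} (1993), 95--202.

\end{thebibliography}

\end{document}
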